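\documentclass[pre]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\prt}{\partial}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}

\title{Power-law spreading of an Anderson mode for the nonlinear
Schr\"odinger equation with a random potential on the line}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The nonlinear Schr\"odinger equation on the line is considered with an
Anderson mode as the initial state. The potential consists of randomly
displaced bumps whose Fourier transform decays as $|k|^{-s}$, $s>3/2$. It
is proved that for almost every realization, every mode and every nonzero
nonlinearity, the second moment grows without bound, with an upper growth
exponent of at least $\alpha=(2s-3)/(2s+1)$. Unless the packet is
superdiffusive, the second moment exceeds $t^{\alpha-\epsilon}$ at all
large times. The growth is due to fast waves which the nonlinearity emits
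at the initial stage. The upper growth exponent of the fourth moment
exceeds two, so the tails of the packet do not obey a subdiffusive
fractional Fokker-Planck equation.
\end{abstract}

\maketitle

This paper addresses the question whether a weak nonlinearity makes a
single Anderson mode (AM) spread. The question arises for light in
disordered media and for Bose-Einstein condensates in random potentials
\cite{review}. Simulations of the discrete nonlinear Schr\"odinger equation
(NLSE) show a second moment that grows with an exponent between $0.3$ and
$0.4$ \cite{PS,flach}. For the NLSE on the line, Iomin \cite{iomin} found a
localized perturbative solution at short times. For long times he proposed,
on phenomenological grounds, a fractional Fokker-Planck equation, which
gives subdiffusion with an undetermined exponent. The rigorous theory deals
mostly with lattices and points towards localization. Special localized
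solutions exist for all times \cite{FSW,BW,LW}, and general packets stay
localized for long finite times \cite{WZ,CSZ}. If the hopping and the
nonlinearity have small size $\varepsilon$, then with high probability the
second moment stays bounded up to times
$\exp(c\ln^2\varepsilon/\ln|\ln\varepsilon|)$ \cite{mi}. In chains without
linear hopping, the maximum of a packet decays more slowly than any power
of time \cite{DGHH}. We know of no published proof that an AM spreads as a
power of time. Here such a proof is given for the equation and the initial
condition of Ref.~\cite{iomin}, with an explicit exponent.

The proof exploits the divergence of the localization length at high
energy. In linear problems, weakly localized modes are known to produce
algebraic tails and growing moments when the initial state contains them
\cite{SP,LSA}. An AM contains none of them. We must therefore show that the
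nonlinearity populates these modes, and that the subsequent nonlinear
motion cannot undo this.

We study the initial value problem
\be\label{nlse}
i\prt_t\psi=H\psi+\beta|\psi|^2\psi,\qquad H=-\prt_x^2+V(x),\qquad
\psi(x,0)=\Psi(x),
\ee
for $x\in\mathbb R$ and real $\beta\neq0$. The potential is of the random
displacement type,
\be\label{pot}
V(x)=\sum_{n\in\mathbb Z}u(x-x_n),\qquad x_n=n+\xi_n,\qquad
u(x)=x_+^{s-1}\zeta(x).
\ee
Here $s>3/2$, $x_+=\max(x,0)$, and $\zeta\ge0$ is smooth and compactly
supported in $(-\frac12,\frac12)$, with $\zeta(0)>0$. The $\xi_n$ are
independent and have a common $C^\infty$ density supported in
$[0,\frac12]$. Thus $V$ is bounded and continuous, and the $n$th bump lies
in $[n,n+1)$. The one-dimensional random displacement model has, almost
surely, pure point spectrum with exponentially decaying eigenfunctions at
all energies \cite{BS}. By an AM we mean any real, normalized,
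exponentially decaying solution of $H\Psi=\omega\Psi$.

Denote by $\|\cdot\|$ and $\|\cdot\|_a$ the norms in $L^2(\mathbb R)$ and
$L^2(a,\infty)$, and put
\[
M_p(t)=\int|x|^p|\psi(x,t)|^2dx,\qquad M=M_2 .
\]
The solution is global, and conservation of the norm and the energy gives
\cite{caz}
\be\label{apriori}
\|\psi(t)\|=1,\qquad \|\psi(t)\|_{H^1}+\|\psi(t)\|_{L^\infty}\le C,\qquad
M(t)\le C(1+t)^2 .
\ee
Constants $c,C>0$ may depend on the realization, on $\Psi$, on $\beta$ and
on fixed exponents. For $\beta=0$ all moments are constant. For
$\beta\ne0$ we prove the following.

\medskip\noindent{\bf Theorem.} {\it Let $\alpha=(2s-3)/(2s+1)$. Almost
surely, for every $\beta\neq0$ and every AM $\Psi$:

(i) $\displaystyle\limsup_{t\to\infty}\frac{\ln M(t)}{\ln t}\ge\alpha$.

(ii) If this upper limit is less than $(2s+3)/(2s+1)$, in particular if the
spreading is at most diffusive, then for all $p>0$
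\be\label{moments}
\liminf_{t\to\infty}\frac{\ln M_p(t)}{\ln t}\ge\frac{(2s+2)p-2s-7}{2s+1}.
\ee
For $p=2$ the right-hand side equals $\alpha$.

(iii) Without any assumption, $\max_{t\le T}M(t)\ge T^{\alpha_*-\epsilon}$
for every $\epsilon>0$ and all large $T$, where
$\alpha_*=\min\{\alpha,8/(2s+9)\}$. For $s\le7/2$ one has
$\alpha_*=\alpha$.}

\medskip
The exponent has a simple origin. Waves with wave number of order $K$ are
emitted with weight $K^{-m}$, where
\[
m=2s+7 .
\]
They travel a distance $K^{2s+2}$ before they are backscattered, which
takes a time $t\sim K^{2s+1}$. Their contribution to $M$ is then
$K^{-m}K^{4s+4}\sim t^\alpha$. We now prove the corresponding lower bounds.
A quantity smaller than every inverse power of $K$ is denoted by
$O(K^{-\infty})$.

We begin with the emission at the initial stage. Almost surely, no AM
vanishes at all the points $x_n$. Indeed, for such a mode $\omega$ would be
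a Dirichlet eigenvalue on both $[x_0,x_1]$ and $[x_2,x_3]$. These are the
eigenvalues of $-\prt_x^2+u$ on $[0,\ell]$ for two independent lengths
$\ell$ with continuous distributions. Each eigenvalue decreases strictly
with $\ell$, so a coincidence has probability zero. We fix a point $x_*$
among the $x_n$ with $\Psi(x_*)\ne0$.

Choose $\sigma$ with $\max(1,s-1)<\sigma<s-\frac12$. Then $u\in H^\sigma$,
so multiplication by $V$ is bounded in $H^r$ for $0\le r\le\sigma$. The
eigenvalue equation gives $\Psi\in H^{\sigma+2}$. Hence also
\[
\psi_1=\prt_t\psi|_{t=0}=-i(\omega\Psi+\beta\Psi^3)\in H^{\sigma+2}.
\]
The map $\psi\mapsto V\psi+\beta|\psi|^2\psi$ is smooth in $H^\sigma$, and
$H^{\sigma+2}$ is the domain of the generator of the free group
$U_t=e^{it\prt_x^2}$ in this space. For a semilinear equation with a smooth
nonlinearity and data in the domain of the generator, the solution is $C^1$
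in time, and its derivative obeys the linearized Duhamel formula
\cite{pazy}. We apply this first to $\psi$ and then to the pair
$(\psi,\prt_t\psi)$. For small $t$ it follows that $\psi$ is $C^2$ with
values in $H^\sigma$, and
\be\label{second}
\|\prt_t^2\psi(t)-U_t\psi_2\|_{H^\sigma}\le Ct,\qquad
\psi_2=-iH\psi_1-i\beta\Psi^2(2\psi_1+\bar\psi_1).
\ee
Since $H(\Psi^3)=-2V\Psi^3+3\omega\Psi^3-6\Psi(\Psi')^2$, we have
\be\label{psi2}
\psi_2=2\beta V\Psi^3+R,\qquad R\in H^{\sigma+1}.
\ee
Thus the nonlinearity transfers the singularities of the potential to
$\prt_t^2\psi$.

To detect them, take $\varphi(y)=\int\tilde\varphi(k)e^{iky}dk$, where
$\tilde\varphi\in C_c^\infty(1,2)$ is nonnegative and nonzero, and put
$\varphi_K(x)=K^{1/2}\varphi(K(x-x_*))$. For all real $y$,
\[
(V\Psi^3)(x_*+y)=\zeta(0)\Psi^3(x_*)\,y_+^{s-1}+O(|y|^s).
\]
Moreover,
$\int_0^\infty y^{s-1}\bar\varphi(y)\,dy
=\Gamma(s)\int\tilde\varphi(k)(ik)^{-s}dk\neq0$, while
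$\langle\varphi_K,R\rangle=O(K^{-\sigma-1})$. Therefore
$|\langle\varphi_K,\psi_2\rangle|\ge cK^{1/2-s}$ for large $K$.

Let $0<\gamma<\frac12$ and $\tau=K^{\gamma-1}$. For $t\le2\tau$,
Eq.~(\ref{second}) gives
\[
\langle U_t\varphi_K,\prt_t^2\psi(t)\rangle
=\langle\varphi_K,\psi_2\rangle+O(\tau K^{-\sigma}),
\]
and the error is $o(K^{1/2-s})$. Multiply by $\chi(t/\tau)$, where
$\chi\in C_c^\infty(1,2)$ has unit integral, and integrate by parts twice
in time. This yields
\be\label{test}
c\,\tau K^{1/2-s}\le\int_\tau^{2\tau}
\big|\big\langle\prt_t^2[\chi(t/\tau)U_t\varphi_K],\psi(t)\big\rangle\big|\,dt .
\ee
The test function here has norm at most $CK^4$. Its norm on $x\le K\tau$ is
$O(K^{-\infty})$. Indeed, in this region the $k$-derivative of the phase
$k(x-x_*)-k^2t$ has modulus at least $K\tau/2+|x-K\tau|$ for $K<k<2K$, and
one can integrate by parts in $k$ any number of times. The Cauchy-Schwarz
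inequality in Eq.~(\ref{test}) now gives, for large $K$,
\be\label{emit}
\frac1\tau\int_\tau^{2\tau}\|\psi(t)\|_{K\tau}^2\,dt\ge cK^{-m},\qquad
\tau=K^{\gamma-1}.
\ee
In particular, no exponential bound on $\psi$ holds uniformly on a time
interval $[0,t_0]$, however small $\beta\ne0$ and $t_0>0$ are.

Next we determine how far a fast wave can travel in the linear medium. For
a solution $y$ of a Schr\"odinger equation at an energy close to $k^2$, put
$N(x)=(|y|^2+|y'|^2/k^2)^{1/2}$. We claim that, almost surely, for every
$b\in(1,2s+2)$ there are $k_0$ and $C$ such that all solutions of
$Hy=k^2y$ satisfy
\be\label{transfer}
N(x)\le CN(x'),\qquad 0\le x,x'\le k^b,\qquad k\ge k_0 .
\ee
We use the following consequence of Gronwall's inequality. If the transfer
matrices on an interval $I$ are bounded by $C_0$ in the norm $N$, then
after a complex perturbation $W$ of the potential they are bounded by
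\be\label{gron}
C_0\exp\big(C_0\|W\|_{L^1(I)}/k\big).
\ee

Consider first a single bump $u$. The solution which equals $e^{ikx}$ on
its left equals $Ae^{ikx}+Be^{-ikx}$ on its right, with $|A|^2=1+|B|^2$. We
show that
\be\label{refl}
|B|\le Ck^{-s-1}.
\ee
Let $\chi$ be a smooth function which vanishes for $x\le1$ and equals one
for $x\ge2$. Fix an integer $J>s$ and define the WKB expansion
\[
p_1=u(x)\chi(kx),\qquad p_{j+1}=-p_j'-\sum_{l=1}^{j-1}p_lp_{j-l},\qquad
P=\sum_{j=1}^J\frac{p_j}{(2ik)^j}.
\]
By induction, $p_j$ is supported in $[1/k,1/2]$ and
$|\prt_x^lp_j|\le Cx^{s-j-l}$. In particular $|P|\le C/k$. The function
$\tilde y=\exp(ikx+\int_0^xP)$ is a multiple of $e^{ikx}$ on each side of
the bump. It is an exact solution at energy $k^2$ for the potential
\[
\tilde u=2ikP+P'+P^2=p_1+\frac{p_J'}{(2ik)^J}
+\sum_{\substack{j,l\le J\\ j+l\ge J}}\frac{p_jp_l}{(2ik)^{j+l}} .
\]
We have $|\tilde u-p_1|\le Cx^{s-1}(kx)^{-J}$ on $[1/k,1/2]$, and
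$\|u-p_1\|_{L^1}\le Ck^{-s}$. Hence $\|\tilde u-u\|_{L^1}\le Ck^{-s}$. By
variation of constants, the true solution differs from $\tilde y$ by
$O(k^{-s-1})$ in the norm $N$. This proves Eq.~(\ref{refl}).

For the full potential we use the Pr\"ufer variable method \cite{PF,KLS}.
Write the Cauchy data of a real solution at $x=n$ as those of
${\rm Re}(c_ne^{ikx})$, so that $|c_n|=N(n)$. Then
$c_{n+1}=Ac_n+\bar Be^{-2ikx_n}\bar c_n$, and
\[
\ln\frac{|c_{n+1}|}{|c_n|}
={\rm Re}\Big[\frac{\bar B\bar c_n}{Ac_n}\,e^{-2ikx_n}\Big]+O(k^{-2s-2}).
\]
For fixed data at $x=0$, $c_n$ depends only on $\xi_0,\dots,\xi_{n-1}$. The
mean of $e^{-2ikx_n}$ is $O(k^{-\infty})$, because the density is smooth.
Thus $\ln|c_n/c_0|$ is a martingale with increments $O(k^{-s-1})$, plus a
term $O(nk^{-2s-2})$. By the maximal form of Azuma's inequality, for large
$k$,
\[
\mathbb P\Big(\max_{n\le(2k)^b}\big|\ln|c_n/c_0|\big|>2\Big)
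\le2\exp(-ck^{2s+2-b}).
\]
Apply this to two basic solutions, and to all $k$ in a grid of spacing
$j^{-b}$ in $[j,j+1]$, $j=1,2,\dots$. The probabilities are summable. Since
transfer matrices have unit determinant, the Borel-Cantelli lemma gives
Eq.~(\ref{transfer}) on the grid, with the range $(2k)^b$. Passing to the
nearest grid point changes the energy by $O(j^{1-b})$ on a length $O(j^b)$,
so Eq.~(\ref{gron}) extends the bound to all large $k$. It suffices to take
rational $b$, and the claim is proved. The rest of the argument is
deterministic.

We need two consequences at complex energy $z=E+i\eta$, $\eta>0$. Fix
$a_0\ge0$, and let $f$ be the solution of $Hf=zf$ in $L^2(a_0,\infty)$ with
$f(a_0)=1$. Green's formula gives $\eta\|f\|_{a_0}^2={\rm Im}f'(a_0)$. Let
$\chi$ be a real bounded Lipschitz function which vanishes for $x\le a_0$.
Multiply the equation by $\chi^2\bar f$ and integrate. The real and
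imaginary parts give
\be\label{cacc}
\|\chi f'\|\le\lambda\|\chi f\|+2\|\chi'f\|,\qquad
\eta\|\chi f\|^2\le2\|\chi f'\|\,\|\chi'f\|
\ee
for any $\lambda>0$ with $\lambda^2\ge E+\|V\|_{L^\infty}$.

The first consequence is a bound of Combes-Thomas type \cite{CT} for slow
waves. Suppose also that $\eta\le\lambda^2$, and let $\chi$ rise linearly
from $0$ to $1$ on $[x,x+\ell]$, with $\ell=8\lambda/\eta$. Then
Eq.~(\ref{cacc}) gives
$\eta\|f\|^2_{x+\ell}\le(4\lambda/\ell)\|f\|_x^2$, that is,
\be\label{slow}
\|f\|^2_{x+8\lambda/\eta}\le\tfrac12\|f\|_x^2,\qquad x\ge a_0 .
\ee

The second concerns fast waves. Let $E=k^2$ with $k$ large, $\eta\le k^2$
and $a_0+k/\eta\le k^b$. Then
\be\label{fast}
\eta\|f\|_{a_0}^2\le Ck,\qquad \eta\|f\|^2_{a_0+k/(2\eta)}\ge ck .
\ee
Indeed, by Eqs.~(\ref{transfer}) and (\ref{gron}), $N(x)$ is comparable to
$N(a_0)$ on $[a_0,a_0+k/\eta]$. Let $I$ be the right half of this interval.
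Use the first inequality (\ref{cacc}) with $\lambda=2k$ and a cutoff which
is supported in $I$ and equals one on its middle third. It gives
$\int_I|f|^2\ge c|I|N(a_0)^2$. Hence
\[
ckN(a_0)^2\le\eta\int_I|f|^2\le\eta\|f\|_{a_0}^2={\rm Im}f'(a_0)\le kN(a_0).
\]
Since $N(a_0)\ge1$, we obtain $1\le N(a_0)\le C$, and both bounds
(\ref{fast}) follow.

We now turn to the nonlinear dynamics at large times. The Theorem will
follow from an estimate for the tail of the packet.

\medskip\noindent{\bf Tail estimate.} {\it Fix $\theta>1/(2s+1)$,
$0<\delta\le1$ and $\epsilon>0$. Let $T$ be large enough and put
$K=T^\theta$. If
\be\label{hyp}
M(t)\le K^{2-\delta}(1+t)\qquad\text{for }0\le t\le T,
\ee
then}
\be\label{tail}
\int_{x>K^{1-\epsilon}T}|\psi(x,T)|^2dx\ge K^{-m-\epsilon}.
\ee

\medskip
The difficulty is that the weight $K^{-m}$ in Eq.~(\ref{emit}) is far
smaller than the available bounds on the nonlinear term. We shall estimate
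this term relative to the weight of a slightly slower part of the tail, and
follow that part instead whenever it is much heavier.

Choose $b<2s+2$ with $b-1>1/\theta$. Put $j_0=3m/\delta$ and
$\epsilon_1=(j_0+4)\gamma$, and fix $\gamma>0$ so small that
\be\label{param}
\epsilon_1<\epsilon,\qquad \epsilon_1+\gamma\le\delta/4,\qquad
(b-1)(1-\epsilon_1)>\gamma+1/\theta .
\ee
Set $\Lambda=K^\gamma$ and $L=\ln^2K$, so that $e^{-cL}=O(K^{-\infty})$.
Define the averaged tail
\[
Q(a,\tau)=\frac2\tau\int_0^Te^{-2t/\tau}\|\psi(t)\|_a^2\,dt\le1 .
\]
Call a pair $(a,\tau)$ admissible if
\[
K^{\gamma-1}\le\tau\le T,\qquad a\ge K^{\gamma/2},\qquad
K^{1-\epsilon_1}\le a/\tau\le K .
\]
We show that, under assumption (\ref{hyp}) and uniformly over admissible
pairs,
\be\label{relay}
Q(a,\tau)\le C\,Q\Big(\frac{\Lambda a}{4L},\Lambda\tau\Big)
+CK^{-\delta/3}Q\Big(\frac a2,2\Lambda\tau\Big)
+Ce^{-2T/(\Lambda\tau)}\|\psi(T)\|_{a/2}^2+O(K^{-\infty}).
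\ee
Throughout the proof of this inequality, $a_0=a/2$ and $\tau'=\Lambda\tau$.

As in the linear theory of lower transport bounds \cite{DT,DLS}, we pass to
the Laplace transform $\hat\psi(z)=\int_0^Te^{izt}\psi(t)\,dt$. By
Parseval's identity,
\[
Q(x,1/\eta)=\frac\eta\pi\int\|\hat\psi(E+i\eta)\|_x^2\,dE .
\]
With $g=|\psi|^2\psi$, Eq.~(\ref{nlse}) becomes
\[
(H-z)\hat\psi=S(z),\qquad
S(z)=-i\Psi+ie^{izT}\psi(T)-\beta\int_0^Te^{izt}g(t)\,dt .
\]
Let $H_D$ be the operator $H$ on $(a_0,\infty)$ with the Dirichlet
condition, and put $h(z)=\hat\psi(z,a_0)$. On this half-line,
\be\label{split}
\hat\psi(z)=h(z)f+(H_D-z)^{-1}S(z).
\ee
For $x\ge a_0$, the averaged tail of the first term is
\[
q(x,1/\eta)=\frac\eta\pi\int|h(E+i\eta)|^2\,\|f\|_x^2\,dE .
\]
For the second term we use Minkowski's inequality and the identity
$(\eta/\pi)\int\|(H_D-z)^{-1}v\|_{a_0}^2dE=\|v\|_{a_0}^2$. For each
$\eta\ge1/\tau'$ they give
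\be\label{compare}
\big|Q(x,1/\eta)^{1/2}-q(x,1/\eta)^{1/2}\big|\le\rho,
\ee
where
\[
\rho=\|\Psi\|_{a_0}+e^{-T/\tau'}\|\psi(T)\|_{a_0}
+|\beta|\int_0^Te^{-t/\tau'}\|g(t)\|_{a_0}dt .
\]

The first term in $\rho$ is $O(K^{-\infty})$. By the Cauchy-Schwarz
inequality, the square of the integral is at most $D\,Q(a_0,2\tau')$, where
\[
D=\tau'\int_0^Te^{-t/\tau'}\|\psi(t)\|^4_{L^\infty(a_0,\infty)}dt .
\]
The function $Y=x\psi$ solves
$i\prt_tY=-Y''+(V+\beta|\psi|^2)Y+2\psi'$. The $L^4_tL^\infty_x$ Strichartz
estimate for the free equation \cite{caz}, together with
Eqs.~(\ref{apriori}) and (\ref{hyp}), gives
\[
\int_{[n,n+1]\cap[0,T]}\|Y(t)\|_{L^\infty}^4dt\le CK^{4-2\delta}(1+n)^2 .
\]
We sum over $n$ and use $a_0\ge\tau'K^{1-\delta/4}/2$ to obtain
\[
D\le C\tau'a_0^{-4}K^{4-2\delta}(1+\tau')^3\le CK^{-\delta}(1+1/\tau')^3 .
\]
Also $D\le C\tau'^2$, by Eq.~(\ref{apriori}). We use the former bound for
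$\tau'\ge K^{-\delta/6}$ and the latter otherwise. In both cases
$D\le CK^{-\delta/3}$, and so
\be\label{rho}
\rho^2\le CK^{-\delta/3}Q(a_0,2\tau')
+Ce^{-2T/\tau'}\|\psi(T)\|_{a_0}^2+O(K^{-\infty}).
\ee
In particular $\rho\le C$, and $q(a_0,\tau)\le C$ by Eq.~(\ref{compare}).

It remains to compare $q$ at the times $\tau$ and $\tau'$. Put
$\lambda=a/(L\tau)$ and $\kappa=\lambda^2/4$. Then
$\kappa\ge K^{2-2\epsilon_1}/(4L^2)$, so $L/\tau\le\kappa$ for large $K$.
For $k\ge\sqrt\kappa$, the last condition in Eq.~(\ref{param}) gives
$a_0+k\tau'\le2k\Lambda T\le k^b$. Thus Eq.~(\ref{fast}) holds for all
$E\ge\kappa$, with both $\eta=1/\tau$ and $\eta=1/\tau'$.

Introduce a weight which is analytic in the upper half-plane,
\[
w(z)=(z-\kappa)^{1/4+iL},\qquad
|w(z)|^2=|z-\kappa|^{1/2}e^{-2L\arg(z-\kappa)}.
\]
For $0<\eta\le1/\tau$ it satisfies
\be\label{weight}
|w|^2\le e^{-\pi L}|z-\kappa|^{1/2}\ \ (E\le\kappa),\qquad
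|w|^2\le C\sqrt E\ \ (E\ge\kappa),\qquad
|w|^2\ge c\sqrt E\ \ (E\ge2\kappa).
\ee
The bounds (\ref{apriori}) imply \cite{note}
\be\label{trace}
\int(1+|z|^{1/2})\,|h(z)|^2dE\le C(\eta^{-1}+\eta^{-1/2}),\qquad\eta>0 .
\ee
Hence $wh$ belongs to the Hardy space of every half-plane
${\rm Im}\,z>\eta_0>0$. By the Paley-Wiener theorem,
$\Phi(\eta)=\int|w(z)h(z)|^2dE$ is a nonincreasing function of $\eta$.

Take first $\eta=1/\tau$. For $E\le2\kappa$ we iterate Eq.~(\ref{slow}),
whose step is $8a/L$, from $a_0$ to $a$. These energies contribute at most
$2^{1-L/16}q(a_0,\tau)=O(K^{-\infty})$ to $q(a,\tau)$. For $E\ge2\kappa$ we
use the first bound (\ref{fast}) and the last bound (\ref{weight}). This
gives
\[
q(a,\tau)\le C\Phi(1/\tau)+O(K^{-\infty})\le C\Phi(1/\tau')+O(K^{-\infty}).
\]
Take next $\eta=1/\tau'$. By Eqs.~(\ref{weight}) and (\ref{trace}), the
energies $E\le\kappa$ contribute $O(K^{-\infty})$ to $\Phi(1/\tau')$. For
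$E=k^2\ge\kappa$, the point $a'=\sqrt\kappa\,\tau'/2=\Lambda a/(4L)$ lies
between $a_0$ and $a_0+k\tau'/2$. The second bound (\ref{fast}) therefore
gives
\[
\Phi(1/\tau')\le Cq(a',\tau')+O(K^{-\infty}).
\]
Combining the last two inequalities with Eqs.~(\ref{compare}) and
(\ref{rho}), we obtain Eq.~(\ref{relay}).

We now iterate Eq.~(\ref{relay}). The starting pair is
$(a,\tau)=(K^\gamma,K^{\gamma-1})$, for which $Q\ge cK^{-m}$ by
Eq.~(\ref{emit}). Suppose that the current pair is admissible, that
$Q(a,\tau)\ge cK^{-m}$, and that $\tau\le TK^{-2\gamma}$. The last two
terms in Eq.~(\ref{relay}) are then $O(K^{-\infty})$. Hence one of the first
two terms is at least $Q(a,\tau)/3$, and we replace $(a,\tau)$ by the pair
in that term. There are two kinds of steps.

In a step of the first kind, $Q$ decreases by at most a constant factor,
$a$ increases, and the velocity $a/\tau$ is divided by $4L$. In a step of
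the second kind, $Q$ increases by a factor of at least $cK^{\delta/3}$, $a$
is halved, and the velocity is divided by $4\Lambda$.

We stop as soon as $\tau>TK^{-2\gamma}$. Each step multiplies $\tau$ by
$\Lambda$ or $2\Lambda$, so there are at most $1+(1+1/\theta)/\gamma$
steps, a number independent of $K$. If $j$ of the steps made so far are of
the second kind, then $1\ge Q\ge cK^{-m+j\delta/3}$. Thus $j\le j_0$ for
large $K$. Consequently $a\ge2^{-j_0}K^\gamma$ and
$a/\tau\ge K^{1-(j_0+1)\gamma}$ at every stage, and all the pairs are
admissible. The final pair has $TK^{-2\gamma}<\tau\le2TK^{-\gamma}$, so
\be\label{stage1}
a\ge K^{1-(j_0+3)\gamma}T,\qquad
Q(a,T)\ge\frac\tau T\,Q(a,\tau)\ge cK^{-m-2\gamma}.
\ee

To remove the time average, we use Eq.~(\ref{relay}) with $\tau=T$. For
$\tau''\ge T$ one has $Q(x,\tau'')\le e^2(T/\tau'')Q(x,T)$. Since
$\Lambda a/(4L)\ge a/2$, it follows that
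\[
Q(a,T)\le C\Lambda^{-1}Q(a/2,T)+C\|\psi(T)\|^2_{a/2}+O(K^{-\infty}).
\]
We iterate this inequality $n$ times, where $n$ is a fixed integer with
$n\gamma\ge m+1$. The pairs $(2^{-j}a,T)$, $j\le n$, are admissible for
large $K$. Using $Q\le1$ we find
\[
Q(a,T)\le C\|\psi(T)\|^2_{2^{-n}a}+CK^{-m-1}.
\]
Together with Eq.~(\ref{stage1}), this gives
$\|\psi(T)\|^2_{K^{1-\epsilon_1}T}\ge cK^{-m-2\gamma}$. As
$2\gamma<\epsilon_1<\epsilon$, the tail estimate (\ref{tail}) is proved.

The growth of the moments follows at once. Under the assumption of part
(ii), $M(t)\le C(1+t)^{1+\mu}$ for some $0\le\mu<2/(2s+1)$. Then
Eq.~(\ref{hyp}) holds for all large $T$ if $\delta<2-(2s+1)\mu$, and
Eq.~(\ref{tail}) gives
\be\label{final}
M_p(T)\ge T^pK^{p-m-(p+1)\epsilon},\qquad K=T^\theta .
\ee
Letting $\epsilon\to0$ and $\theta\to1/(2s+1)$ proves part (ii). Part (i)
follows, because $\alpha<(2s+3)/(2s+1)$.

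For part (iii), consider any large $T$. If Eq.~(\ref{hyp}) holds, we use
Eq.~(\ref{final}) with $p=2$. If it fails at some $t\le T$, then
$K^{2-\delta}(1+t)<M(t)\le C(1+t)^2$. This forces $1+t\ge cK^{2-\delta}$,
and so $M(t)\ge cK^{4-2\delta}$. In either case
\[
\max_{t\le T}M(t)\ge
c\min\big\{T^{2-(2s+5+3\epsilon)\theta},\,T^{(4-2\delta)\theta}\big\}.
\]
We take $\delta$ and $\epsilon$ small, and $\theta$ slightly larger than
$\max\{1/(2s+1),2/(2s+9)\}$. This gives the exponent $\alpha_*$ and
completes the proof of the Theorem.

These bounds can be compared with the fractional Fokker-Planck equation of
Ref.~\cite{iomin}. Its point-source solution is self-similar, with
$M\propto t^{\nu}$ and $M_4\propto t^{2\nu}$ for some $\nu<1$. The Theorem
shows that any power law for $M$ has $\nu\ge\alpha$. However, the fourth
moment always satisfies
\[
\limsup_{t\to\infty}\frac{\ln M_4(t)}{\ln t}>2 .
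\]
If the upper exponent of $M$ exceeds one, this follows from $M_4\ge M^2$.
Otherwise Eq.~(\ref{moments}) gives the exponent $(6s+1)/(2s+1)>2$. Hence
the fractional equation cannot describe the density $|\psi|^2$ with its
tails.

A weaker result needs no randomness of the positions. Let
$V=\sum_nv_nu(x-x_n)$, with any bounded real amplitudes $v_n$ and any
$x_n\in[n,n+\frac12]$; this includes the continuum Anderson model. The
bound (\ref{refl}) alone gives Eq.~(\ref{transfer}) for $b<s+1$. The tail
estimate then holds for $\theta>1/s$ and for every AM with
$v_n\Psi(x_n)\ne0$ for some $n$. The same two cases as above show that the
upper exponent of $M_4$ is at least $2-3/s>0$.

In conclusion, power-law spreading of an AM has been proved for the NLSE on
the line with the random potential (\ref{pot}). It occurs for both signs of
the nonlinearity, with no threshold in $|\beta|$. At the initial stage the
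nonlinearity emits fast waves, Eq.~(\ref{emit}). At large times a tail of
at least this weight, up to an arbitrarily small power, is found at the
ballistic distance, unless the packet has already spread superdiffusively.
The resulting exponent $\alpha=(2s-3)/(2s+1)$ equals $1/5$ for a potential
with corners ($s=2$), and it runs through the whole interval $(0,1)$ as the
smoothness varies.

The results are lower bounds, and we have not shown that $\alpha$ is the
exact exponent of $M$. The tail which we follow may carry a vanishing
fraction of the norm, so the Theorem is compatible with a core that stays
localized. Finally, the argument needs an unbounded kinetic energy. It does
not apply to the discrete NLSE, and it makes no claim about the exponents
observed in Refs.~\cite{PS,flach}.

\begin{thebibliography}{99}
\bibitem{note} Put $d(t)=\psi(\min(t,T))-\Psi$, and let $\hat d$ be its
Laplace transform over $(0,\infty)$. The function $d$ is bounded in $H^1$,
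$\prt_td$ is bounded in $H^{-1}$, and $d(0)=0$. Parseval's identity gives
$\int(\|\hat d\|_{H^1}^2+|z|^2\|\hat d\|_{H^{-1}}^2)\,dE\le C/\eta$. The
integrand bounds $c|z|^{1/2}|\hat d(z,a_0)|^2$, because
$|v(a_0)|^2\le2\|v\|\,\|v'\|\le C\|v\|_{H^1}^{3/2}\|v\|_{H^{-1}}^{1/2}$.
Next, $h(z)-\hat d(z,a_0)=i[\Psi(a_0)-e^{izT}\psi(a_0,T)]/z$, and
$\int|z|^{-3/2}dE=C\eta^{-1/2}$. Finally, $\int|h|^2dE\le C/\eta$ since
$\psi$ is bounded. This proves Eq.~(\ref{trace}).
\end{thebibliography}

\end{document}
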